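\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[A Calabi-Yau fourfold with vanishing third Chern class]{A Calabi-Yau fourfold with Picard number two and vanishing third Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
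We construct a strict Calabi-Yau fourfold with Picard number two whose third Chern class vanishes. This gives a negative answer to a question of Lazi\'c and Peternell.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Chern classes of Calabi-Yau manifolds with small Picard number. A \emph{strict Calabi-Yau manifold} is a simply connected complex projective manifold $X$ of dimension $n\geq3$ with trivial canonical bundle and with $H^i(X,\OO_X)=0$ for $0<i<n$. Chern classes are taken in rational cohomology.

On a hyperk\"ahler manifold all odd Chern classes vanish, because the tangent bundle is self-dual. For strict Calabi-Yau manifolds, the vanishing of $c_{n-1}$ came up in the study of automorphisms. If $\rho(X)=2$ and $\Aut(X)$ is infinite, then some automorphism multiplies the two boundary rays of the nef cone by $\lambda$ and $\lambda^{-1}$, where $\lambda>1$. Oguiso deduced that $n$ is even and that the intersection form is a multiple of a power of a quadratic form \cite[Theorem 1.2]{Og14}. Lazi\'c and Peternell deduced that $c_{n-1}(X)=0$, and that the nef and pseudoeffective cones coincide \cite[Corollary 3.5]{LP13}.

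There are hyperk\"ahler fourfolds with Picard number $2$ and infinite automorphism group \cite{Og14}. By contrast, Lazi\'c and Peternell knew no strict Calabi-Yau manifold of even dimension with $c_{n-1}=0$. They asked whether a simply connected irreducible projective manifold with trivial canonical bundle and $c_{n-1}=0$ has to be hyperk\"ahler \cite[Remark 3.6(2)]{LP13}; the question is repeated in \cite[\S3.4]{LOP16}. A positive answer would imply that every strict Calabi-Yau manifold with Picard number $2$ has a finite automorphism group.

We show that the answer is negative, even if the Picard number is $2$ and all the other conditions just listed are imposed.

\begin{thm}\label{thm:main}
There exists a strict Calabi-Yau fourfold $X$ with $\rho(X)=2$ and $c_3(X)=0$. Moreover:
\begin{enumerate}
\item[(i)] $h^{1,1}(X)=2$, $h^{2,1}(X)=0$, $h^{3,1}(X)=4$ and $h^{2,2}(X)=68$;
\item[(ii)] there is a quadratic form $q$ of signature $(1,1)$ on $H^2(X,\R)$ such that
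$$D^4=6\,q(D)^2\quad\text{and}\quad c_2(X)\cdot D^2=44\,q(D)\quad\text{for all }D\in H^2(X,\R);$$
\item[(iii)] the nef cone and the pseudoeffective cone of $X$ are both equal to the closure of one component of $\{q>0\}$.
\end{enumerate}
\end{thm}

We obtain $X$ by smoothing a quotient of the square of a K3 surface by a group of order $36$. The quotient is singular along two surfaces, whose normalisations are Enriques surfaces. Resolving the singularities would increase the second Betti number. Smoothing them does not, because the vanishing cycles form a nontrivial local system on each of the two surfaces. Theorem \ref{thm:main} is the combination of Propositions \ref{pro:hodge} and \ref{pro:chern}.

Without the restriction on the Picard number the question is much easier. In Proposition \ref{pro:higher} we observe that the manifolds of Oguiso and Schr\"oer \cite{OS11}, whose Picard number is at least $11$, are counterexamples in every even dimension $n\geq4$.

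\vskip 2mm
Our orbifold is the quotient, by an antisymplectic involution, of one of the symplectic fourfolds introduced by Fujiki \cite{Fu83} and studied further by Menet \cite{Me22}. Crepant resolutions of antisymplectic quotients of hyperk\"ahler fourfolds are studied in \cite{CGM19}. The idea that monodromy along the singular locus changes the Betti numbers of a desingularisation is taken from Joyce \cite{Jo98}.

\vskip 2mm
We do not decide whether a strict Calabi-Yau manifold with Picard number $2$ can have infinitely many automorphisms. The nef cone of our fourfold is rational, and so $\Aut(X)$ is finite. However, the rational cohomology of $X$ does admit the symmetries which rescale the two nef rays, see Corollary \ref{cor:symmetry}. Hence the invariance of the cup product, the Chern classes, the Hodge decomposition and the nef cone cannot by itself exclude such automorphisms.

\section{Preliminaries}

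We write $e(Y)$ for the topological Euler number of a space $Y$, and $\Delta$ for a small disc with coordinate $t$, which we shrink whenever necessary. For a reduced complex space $Y$, we denote by $\Theta_Y$ the tangent sheaf, and we set $\TT^1_Y=\mathcal Ext^1(\Omega^1_Y,\OO_Y)$.

We use the following facts from deformation theory, see \cite{Pa76} and \cite[\S10]{Ha10}. Let $R'\to R$ be a small extension of local Artin $\C$-algebras with kernel $J$. If a deformation of a germ $(Y,y)$ over $R$ lifts to $R'$, then $\TT^1_{Y,y}\otimes J$ acts transitively on the isomorphism classes of liftings. If $Y$ is compact and
$$H^1(Y,\TT^1_Y)=H^2(Y,\Theta_Y)=0,$$
then a deformation of $Y$ over $R$ lifts to $R'$ as soon as it lifts locally. In this case, the tangent space of the Kuranishi space $(B,0)$ of $Y$, which exists by \cite{Gr74}, sits in an exact sequence
\begin{equation}\label{eq:tangent}
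0\to H^1(Y,\Theta_Y)\to T_0B\to H^0(Y,\TT^1_Y)\to0.
\end{equation}

Two kinds of singularities will occur. The first is well known.

\begin{lem}\label{lem:A1}
Let $Y$ be the quotient of a complex fourfold by an involution whose fixed locus is a surface $\Gamma$ with normal bundle $N$.

Then there is a natural isomorphism $\TT^1_Y\simeq(\det N)^{\otimes2}$. If $\mathcal Y\to\Delta$ is a deformation of $Y$ whose first order class does not vanish at a point $y\in\Gamma$, then $\mathcal Y$ is smooth at $y$, and $t=z_1z_2-z_3^2$ in suitable coordinates $z_1,\dots,z_5$ on $\mathcal Y$.
\end{lem}
\begin{proof}
Locally $Y$ is the hypersurface $f=z_1z_2-z_3^2=0$ in $\C^5$. A deformation is given by $f=t\psi$, and its class in $\TT^1_Y$ is $\psi|_\Gamma$. Let $I\subseteq\OO_Y$ be the ideal of $\Gamma$. Then $f$ generates the kernel of $\Sym^2(I/I^2)\to I^2/I^3$, and the rule $f\mapsto\psi|_\Gamma$ identifies $\TT^1_Y$ with the dual of this kernel, independently of coordinates. The map in question is $\Sym^2\Sym^2N^*\to\Sym^4N^*$, whose kernel is $(\det N^*)^{\otimes2}$.

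If $\psi(y)\neq0$, then $z_1,\dots,z_5$ are coordinates on $\mathcal Y$ and $t=f/\psi$. It remains to divide $z_1,z_2,z_3$ by a square root of $\psi$.
\end{proof}

For the second kind, let $\omega$ be a primitive cube root of unity. Let the symmetric group $\mathfrak S_3$ act on $\C^4$, with coordinates $u=(u_0,u_1)$ and $v=(v_0,v_1)$, by
$$(u,v)\mapsto(\omega u,\omega^2v)\quad\text{and}\quad(u,v)\mapsto(v,u).$$
This is the sum of two copies of the irreducible $2$-dimensional representation. We set $U=\C^4/\mathfrak S_3$. Let $\Gamma\subseteq\C^4$ be the plane $u=v$, with normal bundle $N$. The natural map $\nu\colon\Gamma\to U$ is a bijection onto the singular locus, and away from the origin we are in the situation of Lemma \ref{lem:A1}.

The singularity $U$ is Gorenstein of codimension $3$, so it is Pfaffian by \cite{BE77}. We need the equations explicitly. Let $C\subseteq\bigwedge^2\C^5$ be the variety of skew matrices $(m_{ij})$ of rank at most $2$, that is, the affine cone over the Grassmannian $\mathrm{Gr}(2,5)$. It is Cohen-Macaulay of dimension $7$, and smooth away from the vertex. Define $g=(g_0,g_1,g_2)\colon C\to\C^3$ by
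$$g_0=m_{12}-m_{35}^2+4m_{34}m_{45},\qquad g_1=m_{23}-m_{14},\qquad g_2=m_{24}-m_{15}.$$
The action of $\C^*$ on $\C^5$ with weights $(2,2,1,1,1)$ preserves $C$, and $g_0,g_1,g_2$ are homogeneous of weights $(w_0,w_1,w_2)=(4,3,3)$.

\begin{lem}\label{lem:equations}
The scheme $g^{-1}(0)$ is isomorphic to $U$. In particular, $g_0,g_1,g_2$ is a regular sequence on $C$.
\end{lem}
\begin{proof}
By Weyl's polarisation theorem \cite[Chapter II]{We46}, the ring $\OO(U)$ is generated by
$$p_0=u_0v_0,\quad p_1=u_0v_1+u_1v_0,\quad p_2=u_1v_1,\quad r_i=u_0^{3-i}u_1^i+v_0^{3-i}v_1^i\quad(0\leq i\leq3).$$
Set $\delta=p_1^2-4p_0p_2=(u_0v_1-u_1v_0)^2$. One checks the relations
\begin{equation}\label{eq:five}
r_0p_2-r_1p_1+r_2p_0=0,\qquad r_1p_2-r_2p_1+r_3p_0=0
\end{equation}
and
\begin{equation}\label{eq:six}
\delta p_0=r_0r_2-r_1^2,\qquad\delta p_1=r_0r_3-r_1r_2,\qquad\delta p_2=r_1r_3-r_2^2.
\end{equation}
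They say that the five $4\times4$ Pfaffians of the skew matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
0&\delta&r_0&r_1&r_2\\
&0&r_1&r_2&r_3\\
&&0&p_0&p_1\\
&&&0&p_2\\
&&&&0
\end{pmatrix}
\end{equation}
vanish. Thus $g^{-1}(0)$ is the subscheme of $\C^7$ defined by \eqref{eq:five} and \eqref{eq:six}, and we have a graded surjection $\OO(g^{-1}(0))\to\OO(U)$.

Consider both sides as modules over $P=\C[p_0,r_0,p_2,r_3]$. This is the ring of invariants of $\mathfrak S_3\times\mathfrak S_3$, so $\OO(U)$ has rank $6$. On the other hand, the quotient of $\OO(g^{-1}(0))$ by $(p_0,r_0,p_2,r_3)$ is
$$\C[p_1,r_1,r_2]/(p_1r_1,\ p_1r_2,\ r_1^2,\ r_2^2,\ p_1^3+r_1r_2),$$
which is spanned by $1,p_1,p_1^2,p_1^3,r_1,r_2$. By Nakayama's lemma there are surjections $P^6\to\OO(g^{-1}(0))\to\OO(U)$. The composite is injective for reasons of rank, hence both maps are isomorphisms.
\end{proof}

\begin{pro}\label{pro:local}
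With the notation above, the following holds.
\begin{enumerate}
\item[(i)] The isomorphism of Lemma \ref{lem:A1} extends to $\TT^1_U\simeq\nu_*(\det N)^{\otimes2}$.
\item[(ii)] Deformations of the germ $(U,0)$ are unobstructed.
\item[(iii)] Let $\mathcal U\to\Delta$ be a deformation of $(U,0)$ whose first order class, viewed as a section of $(\det N)^{\otimes2}$, does not vanish at $0$. Then the fibres over $t\neq0$ are smooth in a neighbourhood of $0\in\mathcal U$.
\end{enumerate}
\end{pro}
\begin{proof}
We first use the depth argument of \cite{Sc71}. Consider the exact sequence
$$0\to\Theta_U\to\Theta_{\C^7}|_U\to N_{U/\C^7}\to\TT^1_U\to0.$$
The sheaf $N_{U/\C^7}$ is torsion free and $\OO_U$ has depth $4$ at $0$, so $H^0_{\{0\}}(\TT^1_U)$ injects into $H^2_{\{0\}}(\Theta_U)$. The action of $\mathfrak S_3$ is free in codimension $1$, hence $\Theta_U$ is the invariant part of the direct image of $\Theta_{\C^4}$, and it has depth $4$. Therefore the restriction map
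$$H^0(U,\TT^1_U)\to H^0\big(\Gamma\setminus\{0\},(\det N)^{\otimes2}\big)=\C[u_0,u_1]\,\theta$$
is injective. It respects the gradings, and the constant generator $\theta$ has weight $-4$.

Let $\kappa_i$ be the class of the first order deformation of $g^{-1}(0)$ obtained by replacing the equation $g_i=0$ with $g_i=\varepsilon$. It has weight $-w_i$. The classes $\kappa_0,\kappa_1,\kappa_2$ arise from adding $\varepsilon$ to the entries $m_{12},m_{23},m_{24}$ of \eqref{eq:matrix}, respectively. The first of these deformations changes the equations \eqref{eq:six}, and there is no vector field of weight $-4$ on $\C^7$. Hence $\kappa_0\neq0$. Next, assume that $b_1\kappa_1+b_2\kappa_2=0$ with $b_1,b_2\in\C$. Then this deformation is induced by a vector field $\sum a_i\,\partial/\partial r_i$ with constant coefficients, and \eqref{eq:five} gives
$$a_0p_2-a_1p_1+a_2p_0=0,\qquad a_1p_2-a_2p_1+a_3p_0=b_1p_2-b_2p_1.$$
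So $b_1=b_2=0$.

It follows that $\kappa_0$ is a nonzero constant multiple of $\theta$, and that $\kappa_1,\kappa_2$ span $\C u_0\theta+\C u_1\theta$. The functions $p_i$ and $r_i$ restrict on $\Gamma$ to nonzero multiples of all monomials of degrees $2$ and $3$. Thus $\kappa_0,\kappa_1,\kappa_2$ generate $\C[u_0,u_1]\theta$ as an $\OO(U)$-module. This proves (i).

\vskip 2mm
For (ii), let $R$ be a local Artin $\C$-algebra. For any $s_0,s_1,s_2\in\OO_{C,0}\otimes\mathfrak m_R$, the equations $g_i=s_i$ define a flat deformation of $(U,0)$ by Lemma \ref{lem:equations}. Such a deformation lifts along any small extension $R'\to R$, since the $s_i$ lift. As the $\kappa_i$ generate $\TT^1_U$, every lifting is obtained from a suitable lift of the $s_i$. By induction on the length of $R$, every deformation is of this form, and (ii) follows.

\vskip 2mm
For (iii), we apply the previous paragraph successively to the rings $\C[t]/(t^k)$. We find that the completion of $\mathcal U$ at $0$ is defined in the completion of $C\times\Delta$ by equations
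$$g_i=t\varphi_i,\qquad\varphi_i\in\C[[m_{jk},t]].$$
The first order class is $\sum\varphi_i|_U\,\kappa_i$, so the assumption says that $\varphi_0(0)\neq0$.

Assume that (iii) fails. By the curve selection lemma there is an arc $(m(\tau),t(\tau))$ through the origin, with $t(\tau)\not\equiv0$, along which the relative tangent space has dimension greater than $4$. We regard $m$ as a point of $C$ over $K=\C((\tau))$. It is not the vertex, because $g_0(m)=t\varphi_0\neq0$. Hence $\dim T_mC=7$, and there are $\lambda_0,\lambda_1,\lambda_2\in\C[[\tau]]$, not all vanishing at $\tau=0$, such that the linear form
$$\eta=\sum\lambda_i(dg_i-t\,d\varphi_i)$$
vanishes on $T_mC$. Here the differentials are taken with respect to the $m_{jk}$.

If $m=a\wedge b$, then $T_mC=a\wedge K^5+b\wedge K^5$. So $\eta$ comes from a skew form on the $3$-dimensional space $K^5/\langle a,b\rangle$, and it has rank at most $2$. The same is then true for
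$$\eta|_{\tau=0}=\lambda_0(0)\,dm_{12}+\lambda_1(0)(dm_{23}-dm_{14})+\lambda_2(0)(dm_{24}-dm_{15}).$$
Its Pfaffians with indices $1234$ and $1245$ are $-\lambda_1(0)^2$ and $-\lambda_2(0)^2$, and therefore $\lambda_1(0)=\lambda_2(0)=0$.

Finally, the vector field $E$ of the $\C^*$-action is tangent to $C$, so
$$0=\eta(E)=t\sum\lambda_i(w_i\varphi_i-E\varphi_i).$$
We divide by $t$ and put $\tau=0$. Since $E$ vanishes at the vertex, we obtain $4\lambda_0(0)\varphi_0(0)=0$. Thus $\lambda_0(0)=0$ as well, a contradiction.
\end{proof}

\section{The orbifold}

Let $A=(\Z/3\Z)^2$ and $H=A\times\langle\iota\rangle$, where $\iota$ has order $2$. The surface with which the next proof starts covers an Enriques surface of Hesse-Godeaux type, compare \cite{MO14}.

\begin{lem}\label{lem:K3}
There is a projective K3 surface $S$ with a faithful action of $H$ such that:
\begin{enumerate}
\item[(i)] the elements of $H\setminus A$ are antisymplectic and have no fixed points;
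\item[(ii)] each $a\in A\setminus\{1\}$ is symplectic and has $6$ fixed points, which $H$ permutes transitively;
\item[(iii)] $L=H^2(S,\Q)^H$ is a hyperbolic plane over $\Q$, and $\dim H^1(S,\Theta_S)^H=2$;
\item[(iv)] every class of $L\otimes\R$ in the positive cone of $S$ is ample.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the surface $S\subseteq\PP^5$ given by
$$x_i^2=y_i^2+y_{i+1}y_{i+2},\qquad i\in\Z/3\Z.$$
The right hand sides define three smooth conics in $\PP^2$. The first two meet in the four points $(y_0:-y_0^2:1)$ with $y_0^4+y_0=0$, and at these points the third quadric takes the value $1$ or $2$. By symmetry, the conics meet pairwise transversally and have no common point. Hence $S$ is smooth, and it is a K3 surface.

The involution $\iota(x,y)=(-x,y)$ has no fixed points on $S$, and so it is antisymplectic. The maps
$$(x_i,y_i)\mapsto(x_{i+1},y_{i+1})\quad\text{and}\quad(x_i,y_i)\mapsto(\omega^ix_i,\omega^iy_i)$$
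generate a faithful action of $A$ which commutes with $\iota$. They have determinant $1$ both on the coordinates and on the span of the equations, so they are symplectic. Every element of $H\setminus A$ has cube $\iota$, and (i) follows.

A symplectic automorphism $a$ of order $3$ has $6$ fixed points \cite[Chapter 15]{Hu16}. The stabiliser in $H$ of such a point lies in $A$ and embeds in $\SL(2,\C)$, so it is $\langle a\rangle$. The orbit of the point therefore has $18/3=6$ elements, which gives (ii).

Let $M\subseteq H^2(S,\Q)$ be the subspace on which $A$ acts trivially and $\iota$ acts by $-1$. By the Lefschetz formula, the trace of $h\in H$ on $H^*(S,\Q)$ is $24$ for $h=1$, it is $6$ on $A\setminus\{1\}$, and it is $0$ otherwise. Hence
$$2+\dim L=\dim M=\frac{24+8\cdot6}{18}=4.$$
The space $M\otimes\C$ contains $H^{2,0}(S)$ and $H^{0,2}(S)$, and contraction with the symplectic form identifies $H^1(S,\Theta_S)^H$ with its $(1,1)$-part. So $\dim H^1(S,\Theta_S)^H=2$, and $L$ has signature $(1,1)$. The surface $S/H$ has exactly four singular points, all of type $A_2$. Up to scaling the form, $L$ is the orthogonal complement of the exceptional curves in the rational cohomology of the minimal resolution. By unimodularity, its discriminant is $-3^4$ modulo squares. This proves (iii).

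By the local Torelli theorem, the small $H$-equivariant deformations of $S$ are parametrised by an open subset of a smooth quadric in $\PP(M\otimes\C)$. They are projective and satisfy (i)--(iii). Replacing $S$ by a very general one, we may assume that $M$ contains no nonzero class of type $(1,1)$.

If (iv) fails, then some class $d\in L\otimes\R$ with $d^2>0$ is nef but not ample. The smooth rational curves orthogonal to $d$ then form a nonempty $H$-invariant set, and their classes are linearly independent by the Hodge index theorem. Let $Z$ be one of them. The class of $\sum_{a\in A}(aZ-\iota aZ)$ lies in $M$, so it is zero. Hence $Z=\iota aZ$ for some $a\in A$. Then $\iota a$ has a fixed point on $Z\simeq\PP^1$, which contradicts (i).
\end{proof}

\begin{assumption}\label{assumption}
We fix $S$ as in Lemma \ref{lem:K3}. Let $G$ be the group of order $36$ which consists of the automorphisms
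$$(x,y)\mapsto(hx,h^{-1}y)\quad\text{and}\quad s_h\colon(x,y)\mapsto(h^{-1}y,hx),\qquad h\in H,$$
of $S\times S$. We view $H$ as a subgroup of $G$, and we set $X_0=(S\times S)/G$.
\end{assumption}

\begin{pro}\label{pro:orbifold}
Under Assumption \ref{assumption}, the following holds.
\begin{enumerate}
\item[(i)] $X_0$ is Gorenstein with $\omega_{X_0}\simeq\OO_{X_0}$, and $H^i(X_0,\OO_{X_0})=0$ for $i=1,2,3$. The odd rational cohomology of $X_0$ vanishes, and $d\mapsto\mathrm{pr}_1^*d+\mathrm{pr}_2^*d$ induces an isomorphism $L\simeq H^2(X_0,\Q)$.
\item[(ii)] The normalisation $\nu\colon F\to X_0$ of the singular locus is injective, and $F$ is a disjoint union of two copies of the Enriques surface $S/\langle\iota\rangle$. There is a finite set $\Sigma\subseteq X_0$ at whose points $X_0$ is isomorphic to $(U,0)$. All other singular points are as in Lemma \ref{lem:A1}.
\item[(iii)] $\TT^1_{X_0}\simeq\nu_*\OO_F$.
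\item[(iv)] $H^0(X_0,\Theta_{X_0})=H^2(X_0,\Theta_{X_0})=0$ and $\dim H^1(X_0,\Theta_{X_0})=2$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $\sigma$ be the symplectic form of $S$. The group $G$ preserves $\mathrm{pr}_1^*\sigma\wedge\mathrm{pr}_2^*\sigma$, while $\iota$ acts by $-1$ on $H^2(S\times S,\OO)$. So (i) follows by taking invariants in the K\"unneth formula.

The fixed locus of $s_h$ is the graph $\Gamma_h=\{(x,hx)\}$. If the stabiliser of a point $(x,y)$ meets $H$ trivially, then it is trivial or equal to some $\langle s_h\rangle$. Otherwise $x$ and $y$ are both fixed by some $a\in A\setminus\{1\}$, and there are finitely many such points. For these, Lemma \ref{lem:K3}(ii) gives $y=hx$ with $h\in H$, so the stabiliser is $\langle a,s_h\rangle\simeq\mathfrak S_3$. Since $a$ has no eigenvalue $1$ on the tangent space, the quotient germ is $(U,0)$.

An element $k\in H$ sends $\Gamma_h$ to $\Gamma_{hk^{-2}}$. Thus the graphs form two $G$-orbits, represented by $\Gamma_1$ and $\Gamma_\iota$, and the stabiliser of $\Gamma_h$ is $\langle s_h,\iota\rangle$. The graphs through any point are permuted transitively by the stabiliser of that point. Hence
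$$F=\Gamma_1/\langle\iota\rangle\ \sqcup\ \Gamma_\iota/\langle\iota\rangle$$
maps bijectively onto the singular locus, which proves (ii).

By adjunction, the invariant $4$-form gives an $\iota$-equivariant isomorphism $\det N_{\Gamma_h}\simeq\omega_{\Gamma_h}$. Lemma \ref{lem:A1} and Proposition \ref{pro:local}(i) now yield $\TT^1_{X_0}\simeq\nu_*\omega_F^{\otimes2}\simeq\nu_*\OO_F$.

Finally, $G$ acts freely in codimension $1$, so $H^i(X_0,\Theta_{X_0})=H^i(S\times S,\Theta_{S\times S})^G$. The sheaf $\Theta_S$ has cohomology only in degree $1$, and $\OO_S$ only in degrees $0$ and $2$. So these groups vanish for even $i$, and for $i=1$ we get $H^1(S,\Theta_S)^H$.
\end{proof}

\section{The smoothing}

\begin{pro}\label{pro:smoothing}
Under Assumption \ref{assumption}, the Kuranishi space $B$ of $X_0$ is smooth of dimension $4$. There is a projective deformation $\pi\colon\XX\to\Delta$ of $X_0$ such that:
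\begin{enumerate}
\item[(i)] the fibres $X_t$ are smooth for $t\neq0$;
\item[(ii)] $\XX\setminus\Sigma$ is smooth, and at each singular point of $X_0\setminus\Sigma$ we have $t=z_1z_2-z_3^2$ in suitable coordinates on $\XX$;
\item[(iii)] $\Pic(\XX)\simeq\Pic(X_0)$, $\omega_\XX\simeq\OO_\XX$, and $H^i(X_t,\OO_{X_t})=0$ for $i=1,2,3$.
\end{enumerate}
\end{pro}
\begin{proof}
Outside $\Sigma$, the space $X_0$ has only hypersurface singularities. Together with Proposition \ref{pro:local}(ii), this shows that its deformations lift locally. By Proposition \ref{pro:orbifold} we have
$$H^1(X_0,\TT^1_{X_0})=H^1(F,\OO_F)=0\quad\text{and}\quad H^2(X_0,\Theta_{X_0})=0.$$
Hence $B$ is smooth, and $\dim B=2+2$ by \eqref{eq:tangent}.

Again by \eqref{eq:tangent}, there is a disc $\Delta\subseteq B$ whose tangent vector at $0$ maps to a nowhere vanishing section of $\OO_F$. Let $\XX\to\Delta$ be the induced family. Then (ii) follows from Lemma \ref{lem:A1}, and (i) follows from (ii), from Proposition \ref{pro:local}(iii) and from the properness of $\pi$.

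The vanishing in (iii) holds by semicontinuity. After shrinking $\Delta$, the exponential sequence then gives
$$\Pic(\XX)\simeq H^2(\XX,\Z)\simeq H^2(X_0,\Z)\simeq\Pic(X_0).$$
So the line bundle $\omega_\XX$ is trivial, and an ample line bundle on $X_0$ extends to a $\pi$-ample one.
\end{proof}

From now on, $X=X_t$ is a very general fibre of $\pi$.

\begin{pro}\label{pro:hodge}
The specialisation map $H^2(X_0,\Q)\to H^2(X,\Q)$ is an isomorphism. The manifold $X$ is a strict Calabi-Yau fourfold with
$$\rho(X)=h^{1,1}(X)=2,\qquad h^{2,1}(X)=0,\qquad h^{3,1}(X)=4,\qquad h^{2,2}(X)=68.$$
\end{pro}
\begin{proof}
Set $X_0^\circ=X_0\setminus\Sigma$ and $F^\circ=F\setminus\nu^{-1}(\Sigma)$, and identify $F^\circ$ with its image in $X_0^\circ$. Let $\Psi$ be the complex of nearby cycles of $\pi$ with rational coefficients, so that $H^k(X,\Q)=H^k(X_0,\Psi)$. Since $\XX\setminus X_0$ is smooth, $\Psi[4]$ is perverse \cite[\S5.2]{Di04}. Hence $H^k_\Sigma(X_0,\Psi)=0$ for $k<4$, and the restriction
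\begin{equation}\label{eq:restriction}
H^k(X,\Q)\to H^k(X_0^\circ,\Psi)
\end{equation}
is bijective for $k\leq2$ and injective for $k=3$.

By Proposition \ref{pro:smoothing}(ii), the Milnor fibre at a point of $F^\circ$ is homotopy equivalent to a $2$-sphere. On $X_0^\circ$ there is therefore a distinguished triangle
$$\Q\to\Psi\to\LL[-2]\xrightarrow{+1},$$
where $\LL$ is a local system of rank $1$ on $F^\circ$. We claim that $\LL$ is nontrivial on each component of $F^\circ$. Indeed, the Hessian of $t$ is a nondegenerate quadratic form on the rank $3$ bundle $N_{F^\circ/\XX}$. The group $\mathrm O(3,\C)$ acts on the second cohomology of the affine quadric $z_1z_2-z_3^2=1$ through the determinant. Thus
$$\LL\otimes_\Q\OO_{F^\circ}\simeq\det N_{F^\circ/\XX}\simeq\omega_{F^\circ},$$
where the last isomorphism holds because $\omega_\XX$ is trivial. The canonical bundle of an Enriques surface stays nontrivial when finitely many points are removed, and the claim follows.

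So $H^0(F^\circ,\LL)=0$. Also $H^1(F^\circ,\LL)=0$, since the components of $F^\circ$ have finite fundamental group. For $k\leq3$ we obtain
$$H^k(X_0^\circ,\Psi)\simeq H^k(X_0^\circ,\Q)\simeq H^k(X_0,\Q),$$
as removing finitely many points from $S\times S$ does not change the cohomology in these degrees. By \eqref{eq:restriction} and Proposition \ref{pro:orbifold}(i), the specialisation map on $H^2$ is an isomorphism, $b_2(X)=2$ and $b_3(X)=0$. Since $h^{2,0}(X)=0$, we have $\rho(X)=2$.

\vskip 2mm
We next show that $X$ is simply connected. As $\chi(X,\OO_X)=2$, the decomposition theorem \cite{Be83} shows that $\pi_1(X)$ is finite. The universal cover $\widetilde X$ is a strict Calabi-Yau fourfold, a hyperk\"ahler fourfold or a product of two K3 surfaces, and accordingly $2|\pi_1(X)|=\chi(\widetilde X,\OO_{\widetilde X})$ equals $2$, $3$ or $4$. The second case is impossible. In the third, the covering involution respects the product structure, and it cannot exchange the factors because it has no fixed points. So it acts freely on one of them. Then $X$ maps onto an Enriques surface and $b_2(X)\geq10$, a contradiction.

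\vskip 2mm
It remains to compute $h^{3,1}(X)=h^1(X,\Theta_X)$. By openness of versality \cite{Bi80}, the Kodaira-Spencer map of the Kuranishi family is surjective at all points of $B$ near $0$. It is also injective at a general point. Otherwise there would be a nonzero germ $\xi$ of a vector field on $(B,0)$ with vanishing Kodaira-Spencer class. The two maps $B\times\Spec\C[\varepsilon]\to B$ given by $\xi$ and by $0$ would then induce isomorphic deformations of $X_0$. This is impossible, since $H^0(X_0,\Theta_{X_0})=0$ implies that the Kuranishi family is universal \cite{Pa76}. The smooth fibres over $B$ are projective and deformation equivalent, hence $h^{3,1}(X)=\dim B=4$.

Finally, on a strict Calabi-Yau fourfold the Riemann-Roch theorem gives $h^{2,2}=44+4h^{1,1}+4h^{3,1}-2h^{2,1}$, see \cite{SVW96}. So $h^{2,2}(X)=68$.
\end{proof}

We identify $H^2(X,\Q)$ and $H^2(X_0,\Q)$ with $L$. If a class $D$ corresponds to $d\in L\otimes\R$, we set
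$$q(D)=\frac{d^2}{6},$$
where the square is computed on $S$.

\begin{pro}\label{pro:chern}
We have $c_3(X)=0$, and
$$D^4=6\,q(D)^2,\qquad c_2(X)\cdot D^2=44\,q(D)$$
for all $D\in H^2(X,\R)$. The nef cone and the pseudoeffective cone of $X$ are both equal to the closure of one component of $\{q>0\}$.
\end{pro}
\begin{proof}
Let $D$ be a very ample divisor on $X_0$ with $H^1(X_0,\OO_{X_0}(D))=0$, and let $d\in L$ be the corresponding class. Let $V_0\in|D|$ be general. By Bertini's theorem, $V_0$ avoids $\Sigma$, and its preimage $W\subseteq S\times S$ is smooth and transversal to all the graphs $\Gamma_h$. By Proposition \ref{pro:smoothing}(iii) and the choice of $D$, the divisor $V_0$ extends to a divisor $\mathcal V\subseteq\XX$. We compute the Euler number of its fibre $V_t$, for small $t\neq0$, in two ways.

Recall that a smooth divisor $V$ in a projective fourfold with $c_1=0$ satisfies
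\begin{equation}\label{eq:euler}
e(V)=c_3\cdot V-c_2\cdot V^2-V^4.
\end{equation}
On $S\times S$ we have $c_3=0$, so
$$e(W)=-48d^2-6(d^2)^2.$$
The curve $W\cap\Gamma_h$ has class $2d$ on $\Gamma_h\simeq S$, so its Euler number is $-4d^2$. The nontrivial elements of $H$ have no fixed points on $W$, and therefore
$$e(V_0)=\frac1{36}\sum_{\gamma\in G}e(W^\gamma)=\frac{e(W)-18\cdot4d^2}{36}=-\frac{(d^2)^2}{6}-\frac{10}{3}d^2.$$
The curve $V_0\cap F^\circ$ is the disjoint union of the quotients of $W\cap\Gamma_1$ and $W\cap\Gamma_\iota$ by a free involution, so $e(V_0\cap F^\circ)=-4d^2$.

Since $\mathcal V$ is transversal to $F^\circ$, the functions $z_1,z_2,z_3$ from Proposition \ref{pro:smoothing}(ii) are part of a coordinate system on $\mathcal V$. Hence $V_t$ is smooth. The Milnor fibres of $\mathcal V\to\Delta$ have Euler number $2$ along $V_0\cap F^\circ$ and $1$ elsewhere, so
$$e(V_t)=e(V_0)+e(V_0\cap F^\circ)=-\frac{(d^2)^2}{6}-\frac{22}{3}d^2.$$
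Comparing with \eqref{eq:euler} on $X_t$, we get
$$c_3(X)\cdot D-c_2(X)\cdot D^2-D^4=-44\,q(D)-6\,q(D)^2.$$
This holds for all sufficiently divisible multiples of any rational ample class on $X_0$, so it is an identity of polynomials on $H^2(X,\R)$. Its homogeneous parts give the two formulas, and they show that $c_3(X)\cdot D=0$ for all $D$. By Poincar\'e duality, $c_3(X)=0$.

By Lemma \ref{lem:K3}(iv), all rational classes in one component $\mathcal P$ of $\{q>0\}$ are ample on $X_0$. Ampleness is Zariski open in projective families, and $X$ is very general, so these classes are ample on $X$. Thus all classes in $\overline{\mathcal P}$ are nef. Those on the boundary of $\mathcal P$ satisfy $D^4=0$, so they are not big. As $\rho(X)=2$, it follows that $\overline{\mathcal P}$ is the whole pseudoeffective cone.
\end{proof}

\begin{cor}\label{cor:symmetry}
For every rational number $\lambda>0$, the graded algebra $H^*(X,\Q)$ has an automorphism with eigenvalues $\lambda$ and $\lambda^{-1}$ on $H^2(X,\Q)$, which preserves the fundamental class, the Chern classes, the Hodge decomposition and the nef cone.

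Nevertheless, $\Aut(X)$ is finite.
\end{cor}
\begin{proof}
By Lemma \ref{lem:K3}(iii) and Proposition \ref{pro:chern}, the nef cone is spanned by rational classes $D_1$ and $D_2$ with $q(D_i)=0$. Hence $\Aut(X)$ is finite by \cite{Og14}, see \cite[Theorem 2.3]{LP13}. Moreover,
$$D_1^4=D_1^3D_2=D_1D_2^3=D_2^4=0,\qquad D_1^2D_2^2\neq0,\qquad c_2(X)\cdot D_i^2=0.$$
So $H^4(X,\Q)=\Q D_1^2\oplus\Q D_2^2\oplus Q$, where the orthogonal complement $Q$ of the first two summands contains $D_1D_2$ and $c_2(X)$.

Let $\phi$ multiply $D_1,D_2,D_1^2,D_2^2$ by $\lambda,\lambda^{-1},\lambda^2,\lambda^{-2}$, respectively. Let it be the identity on $H^0$, on $Q$ and on $H^8$, and define it on $H^6$ so that the Poincar\'e pairing is preserved. Then $\phi$ respects the product $H^2\times H^2\to H^4$, and by duality it respects $H^2\times H^4\to H^6$. There is no odd cohomology, so $\phi$ is an algebra automorphism. It preserves the Hodge decomposition because $H^2$, $H^6$ and the $D_i^2$ are of pure type $(p,p)$. It fixes the Chern classes because $c_2(X)\in Q$ and $c_3(X)=0$, and it clearly preserves the nef cone.
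\end{proof}

\section{Higher dimensions}

Let $Z$ be an Enriques surface and let $m\geq2$. By \cite[Theorem 3.1]{OS11}, the Hilbert scheme $Z^{[m]}$ has fundamental group of order $2$, and its universal cover $Y_m$ is a strict Calabi-Yau manifold of dimension $2m$. Note that $\rho(Y_m)\geq\rho(Z^{[m]})=11$.

\begin{pro}\label{pro:higher}
All odd Chern classes of $Y_m$ vanish. In particular, for every even $n\geq4$ there is a strict Calabi-Yau manifold of dimension $n$ with $c_{n-1}=0$.
\end{pro}
\begin{proof}
Let $\mathcal I$ be the universal ideal sheaf on $Z^{[m]}\times Z$, and let $p$ be the first projection. By \cite[Proposition 2.2]{EGL01}, the class of the tangent bundle of $Z^{[m]}$ in $K$-theory is $\chi(Z,\OO_Z)-p_!(\mathcal I^\vee\cdot\mathcal I)$. The Grothendieck-Riemann-Roch theorem gives
$$\mathrm{ch}(\Theta_{Z^{[m]}})=1-p_*\big(\mathrm{ch}(\mathcal I^\vee\cdot\mathcal I)\cdot\mathrm{td}(Z)\big).$$
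The class $\mathcal I^\vee\cdot\mathcal I$ is self-dual, and $c_1(Z)=0$ in rational cohomology. So both factors have components only in cohomological degrees divisible by $4$, and $p_*$ lowers the degree by $4$. Hence $\mathrm{ch}_k(\Theta_{Z^{[m]}})=0$ for all odd $k$. By Newton's identities, the odd Chern classes of $Z^{[m]}$ vanish, and so do those of its \'etale cover $Y_m$.
\end{proof}

\end{document}
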